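\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The correspondence theorem in genus one]
{A short proof of the correspondence theorem for tropical curves of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nishinou's theorem that a tropical curve of genus one
is smoothable if and only if it is well-spaced.
We write the degenerating elliptic curve as $\C^*/t^{b\Z}$ and expand the
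logarithms of its marked points in powers of $t$.
Abel's theorem then splits into independent linear conditions, one for each
distance from the loop.
The condition at distance zero is Nishinou's lattice point condition, and the
others give the spacing condition.
All dimensions, valences and weights are treated at once, without deformation theory.
\end{abstract}
\maketitle

\section{Introduction}

A degenerating family of curves in a toric variety determines a tropical curve,
and a correspondence theorem says which tropical curves arise in this way.
Such theorems begin with Mikhalkin \cite{M} for plane curves and with
Nishinou and Siebert \cite{NS} for rational curves.
In genus one, obstructions appear when the loop lies in a hyperplane.
Nishinou \cite{Ni1} describes them by two conditions, which roughly read as follows
(see Definition \ref{def:ws}).
\begin{itemize}
\item[(L)] A parallelotope built from the edges leaving the loop contains a lattice
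point outside certain hyperplanes.
\item[(W)] If a hyperplane contains a neighborhood of the loop but not the whole curve,
then at least three edges leave it at the smallest distance from the loop at which
any edge does.
\end{itemize}
A curve satisfying both is called \emph{well-spaced}. We prove the following.

\begin{thm}\label{thm:main}
Let $(\Gamma,h)$ be a tropical curve of genus one whose loop is not contracted to a point.
The following are equivalent.
\begin{enumerate}
\item $(\Gamma,h)$ is smoothable.
\item $(\Gamma,h)$ is well-spaced.
\item There is a pre-log curve of type $(\Gamma,h)$, and {\rm (W)} holds.
\end{enumerate}
\end{thm}

The equivalence of (1) and (2) is the main theorem of \cite{Ni1}
(Theorem 2 there, made precise in Subsection 4.3).
Its proof in \cite{Ni1} computes the leading terms of a Kuranishi map, and relies on
\cite{Ni2} for higher valent vertices on the loop.

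The closest earlier work is that of Speyer \cite{S}, who discovered well-spacedness and
proved that a stronger form of it is sufficient.
We owe to him the use of Tate's uniformization and of theta products, and the idea of
reading the tropical curve from the relative positions of zeros and poles.
Baker, Payne and Rabinoff \cite[Section 6]{BPR} obtained the necessity of the spacing
condition from the group law, and Katz \cite{Ka} gave another approach to necessity.
Ranganathan, Santos-Parker and Wise \cite{RSW} proved a logarithmic form of the equivalence
of (1) and (3), which also covers contracted loops, by constructing a logarithmically smooth
moduli space with the help of elliptic singularities.
Lam, Ng and Ranganathan \cite{LNR} reproved the spacing criterion through admissible covers
and lifting of tropical intersections.
Cela and Koyama \cite{CK} build on \cite{RSW} to decide when the required logarithmic map
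exists and to count the lifts.

Our simplification is a choice of coordinates in which the problem is linear.
Cut the edges outside the loop, including the unbounded ones, into segments of length one.
A degeneration of a marked elliptic curve with dual graph $\Gamma$ is given by one
complex number $\eta_s$ for each segment $s$. These numbers are the Taylor coefficients of the
logarithms of the marked points. They are constrained only by the requirement that segments
with the same initial point carry different numbers.
If $S_d$ is the set of segments at distance $d$ from the loop, and $u_s$ is the weighted
direction of $s$ in the lattice $N$, then Abel's theorem reads
\[
\sum_{s\in S_0}\eta_su_s\in N,\qquad \sum_{s\in S_d}\eta_su_s=0\quad(d\geq 1).
\]
No unknown occurs in two of these conditions.
So there are no higher order terms to correct, no induction on the dimension, and no case
analysis of vertices, and necessity and sufficiency come from the same computation.

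Section \ref{sec:pre} contains the definitions and the three classical facts that we quote.
Section \ref{sec:I} reduces smoothability to the equations above, and
Section \ref{sec:II} solves them.
No earlier result on the realizability of tropical curves is used.

\section{Preliminaries}\label{sec:pre}

\subsection{Tropical curves}
Let $N$ be a lattice and $M$ its dual.
Let $\Gamma$ be a finite connected graph with positive integer weights on its edges.
Some edges are unbounded, and we call them \emph{ends}.
Let $h\colon\Gamma\to N_\R$ send the vertices to $N_\Q$ and embed each edge as a
segment or half line of rational slope.
For an oriented edge $E$, let $u_E\in N$ be the weight of $E$ times the primitive vector in
the direction of $h(E)$.
We call $(\Gamma,h)$ a \emph{tropical curve} if it is balanced, that is, if
$\sum u_E=0$ for the edges starting at any one vertex.
The \emph{length} $\ell_E$ of a bounded edge from $v$ to $v'$ is defined by
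\[
h(v')-h(v)=\ell_Eu_E.
\]
This is the lattice length divided by the weight, as in \cite{Ni1}, and it defines a metric
on $\Gamma$.
From now on $\Gamma$ has genus one, so it has a unique loop.
Edges outside the loop are oriented away from it.

\begin{rem}
In \cite{Ni1} the graph is 3-valent, and $h$ may contract bounded edges, though not the
whole loop. Contracted edges have length zero there, and both valences and dual graphs
refer to the graph in which these edges are collapsed.
We collapse them from the start and allow any valence.
This covers every curve satisfying Assumption A of \cite{Ni1}.
The map $h$ need not be injective. Vertices, edges and distances always refer to $\Gamma$,
so edges with the same image are counted separately.
\end{rem}

Let $\bar A\subset N_\R$ be spanned by the directions of the edges of the loop, and $\bar B$
by those of all edges meeting the loop.
Consider the edges that start on the loop and are not parallel to $\bar A$.
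At each vertex where there are such edges, discard one of them, and let $\mathcal F$ be the
set of those which remain. Define
\[
G\colon\R^{\mathcal F}\to N_\R/\bar A,\qquad \theta\mapsto\sum_{E\in\mathcal F}\theta_Eu_E .
\]
Let $H\subset\R^{\mathcal F}$ be the union of the hyperplanes $\theta_E=\theta_{E'}$, where
$E\neq E'$ start at the same vertex.
For $m\in M$, call an edge $E$ \emph{$m$-transverse} if $\pair m{u_E}\neq0$.

\begin{defn}\label{def:ws}
The curve $(\Gamma,h)$ is \emph{well-spaced} if it satisfies the following two conditions.
\begin{itemize}
\item[(L)] The set $G\bigl((0,1)^{\mathcal F}\setminus H\bigr)$ meets the image of $N$.
(This holds if $\mathcal F$ is empty.)
\item[(W)] Let $m\in M\cap\bar B^\perp$ be such that some edge is $m$-transverse.
Among the vertices incident to an $m$-transverse edge, take those nearest to the loop.
Then either there are at least two of them, or the only one is incident to at least three
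$m$-transverse edges.
\end{itemize}
\end{defn}

When $G$ is injective, (L) asks for a lattice point in $P\setminus G(H)$, where $P$ is the
open parallelotope $G((0,1)^{\mathcal F})$.
This is the form written out in \cite[Subsection 4.2.2]{Ni1}.
For the remaining cases that paper refers to the criterion of \cite{Ni2} for the existence
of a pre-log curve. Part (3) of Theorem \ref{thm:main} covers that formulation as well.

\subsection{Toric degenerations and pre-log curves}
We follow \cite[Sections 3 and 4]{NS}.
Fix a finite rational polyhedral decomposition $\mathscr P$ of $N_\R$ whose $0$- and
$1$-skeleta contain the images of the vertices and edges of $\Gamma$.
Add 2-valent vertices to $\Gamma$ so that every edge maps onto an edge of $\mathscr P$.
Rescale, which amounts to a base change, so that the vertices of $\mathscr P$ lie in $N$ and
all $\ell_E$ are integers.
These operations do not affect Definition \ref{def:ws}.

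The cones over the cells of $\mathscr P\times\{1\}$ define a toric variety $\mathfrak X$ with a
function $t\colon\mathfrak X\to\C$, whose zero fiber we denote by $X_0$.
A cell $\tau$ gives the chart
\[
U_\tau=\operatorname{Spec}\C\bigl[\,t^k\chi^m\;:\;k\in\Z,\ m\in M,\ 
k+\pair m{\cdot}\geq0\text{ on }\tau\,\bigr].
\]
Let $O_\tau\subset X_0$ be its closed orbit.

A \emph{curve with dual graph $\Gamma$} is a nodal curve $C_0$ with a component
$C_v\cong\mathbb P^1$ for each vertex $v$, a node $p_E$ for each bounded edge $E$, and
distinct smooth marked points $p_i\in C_v$ for the ends $i$ at $v$.

\begin{defn}
A \emph{pre-log curve of type $(\Gamma,h)$} is a morphism $\varphi_0\colon C_0\to X_0$
from such a curve with the following properties.
It sends $p_E$ into $O_{h(E)}$ for every edge $E$, and the rest of $C_v$ into $O_{h(v)}$.
Moreover, the contact order of $C_v$ at $p_E$ with the toric boundary of
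$\overline{O_{h(v)}}$ is the weight of $E$.
In other words, for all $m\in M$,
\begin{equation}\label{eq:type}
\dv_{C_v}\varphi_0^*\bigl(t^{-\pair m{h(v)}}\chi^m\bigr)=\sum_E\pair m{u_E}\,p_E ,
\end{equation}
where $E$ runs over the edges at $v$, oriented away from $v$.

The curve $(\Gamma,h)$ is \emph{smoothable} if there are a proper flat family of nodal curves
$\mathfrak C\to\Delta$ over a disc $0\in\Delta\subset\C$ and a holomorphic map
$\Phi\colon\mathfrak C\to\mathfrak X$ over $\Delta$ whose central fiber is a pre-log curve
of type $(\Gamma,h)$.
\end{defn}

Only the germ of the base at $0$ matters, as in \cite{Ni1}, where families are obtained from
formal ones by Artin's theorem. We shrink $\Delta$ freely.
One may also require the contact orders at the marked points to persist in the family.
We prove necessity without this requirement and sufficiency with it.

\subsection{Three classical facts}
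Besides the elementary theory of blowing up and down on surfaces, we use the following.

\smallskip
(F1) \emph{Resolution of nodes} \cite[Chapter III]{BHPV}.
In a family of nodal curves, resolving a point $xy=t^\ell$ inserts a chain of $\ell-1$
rational $(-2)$-curves of multiplicity one in the fiber.
Conversely, such a chain contracts to such a point.

\smallskip
(F2) \emph{Kodaira's normal form} \cite{Ko}, \cite[Chapter V]{BHPV}.
Let $W$ be the surface glued from the charts $\{(x_j,y_j):x_jy_j\in\Delta\}$, $j\in\Z$, where
$x_j=z/t^j$ and $y_j=t^{j+1}/z$, and $\Delta$ lies in the unit disc.
For $b\geq2$, let $\mathcal T_b\to\Delta$ be the quotient of $W$ by $z\mapsto t^bz$.
Its fiber over $t\neq0$ is $\C^*/t^{b\Z}$. Its central fiber is a cycle of $b$ rational
curves, and $(z/t^j,t)$ are coordinates along the $j$-th of them, away from the nodes.
Every smooth surface, proper over a disc, whose central fiber is a reduced nodal cycle of
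$b$ smooth rational curves is isomorphic to $\mathcal T_b$, after shrinking the disc and
changing its coordinate.
The symmetries $z\mapsto tz$ and $z\mapsto 1/z$ allow us to prescribe the cyclic numbering of
the components.

\smallskip
(F3) \emph{Abel's theorem.}
If $\sum n_k[z_k]$ is the divisor of a meromorphic function on $\C^*/q^\Z$, then
$\prod z_k^{n_k}\in q^\Z$.

\section{Correspondence theorem in genus one I: Reduction to linear equations}\label{sec:I}

\subsection{Segments and labellings}
Let $b$ be the length of the loop, and let $v_1,\dots,v_b=v_0$ be its points at integer
distance from the vertices, in cyclic order.
Put $a_j=h(v_j)-h(v_{j-1})$, with indices modulo $b$.
The $a_j$ are nonzero, span $\bar A$, and satisfy $\sum a_j=0$. In particular $b\geq2$.

Cut all edges outside the loop into \emph{segments} of length one. Each end gives infinitely
many. A segment $s$ inherits the vector $u_s$ of its edge.
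Let $S_d$ be the finite set of segments whose initial point is at distance $d$ from the loop.
Two distinct segments with the same initial point are called \emph{siblings}.
For an end $i$, the path from the loop to infinity along $i$ starts at some $v_{j(i)}$,
with $1\leq j(i)\leq b$, and consists of segments $s_d(i)\in S_d$, $d\geq0$.
The balancing condition gives
\begin{equation}\label{eq:bal}
u_s=\sum_{i\,:\,s_d(i)=s}u_i\quad(s\in S_d),\qquad
\sum_{i\,:\,j(i)=j}u_i=a_j-a_{j+1}.
\end{equation}

\begin{defn}
A \emph{labelling of $S_d$} is a family of complex numbers $(\eta_s)_{s\in S_d}$ such that,
for all siblings $s,s'$, we have $\eta_s-\eta_{s'}\notin\Z$ if $d=0$, and
$\eta_s\neq\eta_{s'}$ if $d\geq1$. We put
\[
R_d(\eta)=\sum_{s\in S_d}\eta_su_s\in N_\C .
\]
A \emph{labelling of $\Gamma$} is a labelling of every $S_d$ such that the series in
\begin{equation}\label{eq:z}
z_i(t)=t^{j(i)}\,\ee\Bigl(\sum_{d\geq0}\eta_{s_d(i)}t^d\Bigr),
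\qquad \ee(x)=\exp(2\pi\sqrt{-1}\,x),
\end{equation}
converge near $t=0$ for all ends $i$.
\end{defn}

This section proves the following in four steps.

\begin{prop}\label{prop:linear}
The curve $(\Gamma,h)$ is smoothable if and only if $\Gamma$ has a labelling with
\begin{equation}\label{eq:system}
R_0(\eta)\in N,\qquad R_d(\eta)=0\quad(d\geq1).
\end{equation}
\end{prop}

\subsection{Step 1: Coordinates on degenerations}
A \emph{model} of $\Gamma$ is a proper flat family $\mathfrak C\to\Delta$ whose central fiber
is a curve with dual graph $\Gamma$, and which has the local equation $xy=t^{\ell_E}$ at each
node $p_E$. It is a normal surface.
A \emph{marking} of it is a choice of a section $P_i$ through each marked point $p_i$.

\begin{lem}\label{lem:models}
Each labelling of $\Gamma$ defines a marked model whose resolution is an iterated blow-up of
$\mathcal T_b$ in the central fiber, with $P_i(t)=z_i(t)\in\C^*/t^{b\Z}$ for $t\neq0$.
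After a change of the coordinate on $\Delta$, every marked model arises in this way.
Moreover, there are coordinates $(\xi,t)$ centered at $p_i$, independent of the marking, in
which $\log z$ is an affine function of $\xi$ for each $t\neq0$.
\end{lem}

\begin{proof}
By (F1) we may subdivide the bounded edges and assume that they have length one.
Models are then smooth surfaces, and $-C_v^2$ is the number of nodes on $C_v$.
So the components outside the loop can be blown down one by one, starting with those farthest
from the loop, and by (F2) we arrive at $\mathcal T_b$.
Thus the models are exactly the surfaces built from $\mathcal T_b$ by the following procedure,
which moves outward from the loop.
On a component $C_v$ already constructed, choose distinct points $p_s$, other than the
existing nodes, for the segments $s$ starting at $v$.
Blow up $p_s$ if $s$ is a bounded edge, and take it as a marked point otherwise.

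We attach to each such $s$ a number $\eta_s$, which gives the position of $p_s$, and
coordinates $(\xi_s,t)$ centered at $p_s$.
If $s$ starts at $v_j$, let $\ee(\eta_s)$ be the value of $z/t^j$ at $p_s$, and define
$\xi_s$ by
\[
z=t^j\,\ee(\eta_s+\xi_s).
\]
Otherwise $s$ follows a segment $r$, and $p_s$ lies on the exceptional curve over $p_r$.
Along that curve, away from its node, $(\xi_r/t,t)$ are coordinates.
Let $\eta_s$ be the value of $\xi_r/t$ at $p_s$, and define $\xi_s$ by
\[
\xi_r=t(\eta_s+\xi_s).
\]
The chosen points are distinct exactly when the labels of siblings differ as required.

If $s=s_d(i)$ is the first segment of the end $i$, substitution gives
\[
z=t^{j(i)}\,\ee\Bigl(\sum_{k\leq d}\eta_{s_k(i)}t^k+t^d\xi_s\Bigr)
\]
near $p_i$. This proves the last assertion.
A section through $p_i$ is given by an arbitrary convergent series
$\xi_s=\sum_{k\geq1}c_kt^k$. Setting $\eta_{s_{d+k}(i)}=c_k$ yields \eqref{eq:z}.
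\end{proof}

\subsection{Step 2: Abel's relation}
Put $q=t^b$.

\begin{lem}\label{lem:abel}
A labelling of $\Gamma$ satisfies \eqref{eq:system} if and only if, for every $m\in M$, the product
$\prod_iz_i(t)^{\pair m{u_i}}$ lies in $q^\Z$ for all small $t\neq0$.
In that case the product equals $q^{-\pair m{a_1}}$.
\end{lem}

\begin{proof}
By \eqref{eq:bal} and summation by parts,
\[
\sum_ij(i)\,u_i=\sum_{j=1}^bj\,(a_j-a_{j+1})=-b\,a_1,\qquad
\sum_i\eta_{s_d(i)}u_i=R_d(\eta).
\]
Hence
\[
\prod_iz_i(t)^{\pair m{u_i}}
=q^{-\pair m{a_1}}\,\ee\Bigl(\sum_{d\geq0}\pair m{R_d(\eta)}\,t^d\Bigr).
\]
The last factor is holomorphic and nonzero at $t=0$.
For small $t$ its modulus lies strictly between $|q|$ and $|q|^{-1}$, so it belongs to $q^\Z$
only if it equals $1$.
It is identically $1$ exactly when the series is an integer constant.
\end{proof}

\subsection{Step 3: From a smoothing to a solution}
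Let $\Phi\colon\mathfrak C\to\mathfrak X$ be a smoothing. We first check that $\mathfrak C$ is a model.
Let $E$ be a bounded edge from $v$ to $v'$. Near $p_E$ the family is $xy=g(t)$, with
$C_v=\{y=t=0\}$. Choose $m$ with $w=\pair m{u_E}>0$. The functions
\[
F=\Phi^*\bigl(t^{-\pair m{h(v)}}\chi^m\bigr),\qquad
F'=\Phi^*\bigl(t^{\pair m{h(v')}}\chi^{-m}\bigr)
\]
are holomorphic at $p_E$, and $FF'=t^{w\ell_E}$.
By \eqref{eq:type}, both $F|_{C_v}$ and $F'|_{C_{v'}}$ vanish to order exactly $w$ at $p_E$.
If $g$ were identically zero, then on the smooth surface $\{y=0\}$ the function $F$ would
divide a power of $t$. It would be a unit times a power of $t$, which contradicts the order of
$F|_{C_v}$.
So we may assume $g=t^k$.
Locally we then have $\dv x=k\,C_{v'}$ and $\dv F=w\ell_E\,C_{v'}$, so $F^k/x^{w\ell_E}$ is a
unit. Restricting to $C_v$ gives $k=\ell_E$. Hence Lemma \ref{lem:models} applies.

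Next we find the divisor of $\Phi^*\chi^m$ on a fiber over a small $t\neq0$.
If $\tau$ is bounded, then $\chi^m$ is invertible on $U_\tau\cap\{t\neq0\}$.
So all zeros and poles lie near the marked points.
Let $i$ be an end at $v$ of weight $w_i$, and choose $m_0$ with $\pair{m_0}{u_i}=w_i$.
The function $\psi=t^{-\pair{m_0}{h(v)}}\chi^{m_0}$ is regular on $U_{h(i)}$, and there
\[
\chi^m=(\text{unit})\cdot t^{\pair m{h(v)}}\,\psi^{\pair m{u_i}/w_i}.
\]
By \eqref{eq:type} and the Weierstrass preparation theorem, $\Phi^*\psi$ has $w_i$ zeros near
$p_i$ on each fiber, counted with multiplicity.
The mean of their $\xi$-coordinates is holomorphic in $t$ and vanishes at $t=0$, so it defines
a section $P_i$ through $p_i$.
(If the contact order persists, all these zeros equal $P_i$.)

Let $\eta$ be a labelling that gives this marked model.
Since $\log z$ is affine in $\xi$, the product of the $z$-coordinates of the $w_i$ zeros is
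$z_i(t)^{w_i}$.
Applying (F3) to $\Phi^*\chi^m$, we get $\prod_iz_i(t)^{\pair m{u_i}}\in q^\Z$.
By Lemma \ref{lem:abel}, $\eta$ satisfies \eqref{eq:system}.

\subsection{Step 4: From a solution to a smoothing}
Let $\eta$ satisfy \eqref{eq:system}, and let $\mathfrak C$ be its marked model. The function
\[
\vartheta(z)=\prod_{k\geq0}(1-q^kz)(1-q^{k+1}/z)
\]
has simple zeros along $q^\Z$ and satisfies $\vartheta(qz)=-\vartheta(z)/z$.
For a vector $c\in N$, to be chosen shortly, put
\[
f_m=t^{\pair mc}\,z^{\pair m{a_1}}\prod_i\vartheta\bigl(z/z_i(t)\bigr)^{\pair m{u_i}}
\qquad(m\in M).
\]
On each chart of $W$, all but finitely many factors of $\vartheta(z/z_i)$ are holomorphic, and
their product converges locally uniformly. So $f_m$ is meromorphic on $W$.
It is invariant under $z\mapsto qz$, by Lemma \ref{lem:abel} and because $\sum u_i=0$.
Hence it is a meromorphic function on $\mathfrak C$. Clearly $f_{m+m'}=f_mf_{m'}$.

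On the resolution of $\mathfrak C$, which is a model of the subdivided graph, we have
\[
\dv f_m=\sum_v\pair m{\tilde h(v)}\,C_v+\sum_i\pair m{u_i}\,P_i
\]
for some $\tilde h(v)\in N$. This divisor has degree zero on each $C_v$, which means that
\[
\sum_{v\to v'}\bigl(\tilde h(v')-\tilde h(v)\bigr)+\sum_{i\text{ at }v}u_i=0 ,
\]
where the first sum runs over the bounded edges at $v$.
The balancing condition is the same equation for $h$.
So $\tilde h-h$ is harmonic on a finite connected graph, and hence constant.
We choose $c$ so that $\tilde h=h$.

Let $p\in C_v\subset\mathfrak C$. Put $\tau=h(E)$ if $p=p_E$ for an edge $E$, and $\tau=h(v)$
otherwise. Suppose that $k+\pair m\cdot\geq0$ on $\tau$.
By the formula for $\dv f_m$, the function $t^kf_m$ has no polar divisor through $p$, so it is
holomorphic at $p$ by normality.
It is nonzero at $p$ exactly when $k+\pair m\cdot$ vanishes on $\tau$.
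Thus the rule $\Phi^*\chi^m=f_m$ defines a map to $U_\tau$ near $p$, with $\Phi(p)\in O_\tau$.
These maps agree on a dense open set, so they glue to $\Phi\colon\mathfrak C\to\mathfrak X$.

Finally, let $E$ be an edge oriented away from $v$. Comparing divisors near $p_E$ gives
\[
f_m=(\text{unit})\cdot t^{\pair m{h(v)}}\,x^{\pair m{u_E}} .
\]
Here $x$ is a local equation of $P_E$ if $E$ is an end. If $E$ is bounded, it is the function
in $xy=t^{\ell_E}$ that restricts to a coordinate on $C_v$.
This proves \eqref{eq:type}, and shows that the contact orders at the marked points persist.
No component is contracted, so the maps are stable.
The proof of Proposition \ref{prop:linear} is complete. \qed

\section{Correspondence theorem in genus one II: Solving the equations}\label{sec:II}

Since $\sum a_j=0$, a linear form that takes the same value on all $a_j$ vanishes on them.
Equivalently,
\begin{equation}\label{eq:span}
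\text{the vectors $a_j-a_{j+1}$ span $\bar A$.}
\end{equation}

\subsection{Vertices away from the loop}

\begin{lem}\label{lem:W}
Condition {\rm (W)} holds if and only if, for every $d\geq1$, the set $S_d$ has a labelling with
$R_d(\eta)=0$.
\end{lem}

\begin{proof}
The solutions of $R_d(\eta)=0$ form a complex vector space, which is not a finite union of
proper subspaces.
So no labelling solves the equation exactly when $\eta_s-\eta_{s'}$ vanishes on all solutions
for some siblings $s,s'\in S_d$.
This means that $\eta_s-\eta_{s'}$ is a linear combination of the coordinates of $R_d(\eta)$.
The combination can be taken with rational coefficients. Clearing denominators, we obtain the
following criterion for the absence of a solution:
\begin{itemize}
\item[$(*)$] there are $m\in M$ and siblings $s,s'\in S_d$ such that
$\pair m{u_s}=-\pair m{u_{s'}}\neq0$, and $\pair m{u_r}=0$ for all other $r\in S_d$.
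\end{itemize}

Suppose that $(*)$ holds for some $d\geq1$.
By balancing, $m$ annihilates $u_r$ for every $r\in S_{d-1}$, and so for every $r\in S_k$ with
$k<d$. Balancing on the loop and \eqref{eq:span} then show that $m$ annihilates $\bar A$, so
$m\in\bar B^\perp$.
The initial vertex of $s$ and $s'$ is the only vertex at distance at most $d$ from the loop that
has an $m$-transverse edge, and it has exactly two. So (W) fails.

Conversely, suppose that (W) fails for $m$. Let $v$ be the unique nearest vertex, at distance
$d\geq1$. Since $v$ is nearest, its edge toward the loop is not $m$-transverse.
By balancing, it has exactly two $m$-transverse edges, and $m$ takes opposite values on them.
Any $m$-transverse edge containing a segment of $S_d$ starts at distance at most $d$, and hence
starts at $v$. So $(*)$ holds.
\end{proof}

\subsection{Vertices on the loop}
We identify $S_0$ with the set of edges leaving the loop.

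\begin{lem}\label{lem:L}
The following are equivalent, and they hold if there is a pre-log curve of type $(\Gamma,h)$.
\begin{itemize}
\item[(a)] $S_0$ has a labelling with $R_0(\eta)\in N$.
\item[(b)] $S_0$ has a labelling with $R_0(\eta)\in N+\bar A_\C$.
\item[(c)] Condition {\rm (L)} holds.
\end{itemize}
\end{lem}

\begin{proof}
Adding a constant $\lambda$ to all labels at $v_j$ gives another labelling, and adds
$\lambda(a_j-a_{j+1})$ to $R_0$. By \eqref{eq:span}, (a) and (b) are equivalent.

If $\eta$ is as in (a), then so is $\operatorname{Re}\eta+\lambda\operatorname{Im}\eta$ for all
but countably many $\lambda\in\R$. So we may take $\eta$ real.
Add a constant at each vertex so that the discarded edges get the label $0$, and reduce all
labels modulo $\Z$ to $[0,1)$.
This keeps $R_0$ in $N+\bar A$, and the labels on $\mathcal F$ now form a point of
$(0,1)^{\mathcal F}\setminus H$. So (c) holds.
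Conversely, take a point as in (L), label the discarded edges by $0$, and give general labels to
the edges parallel to $\bar A$. This gives (b).

Now let $\varphi_0$ be a pre-log curve of type $(\Gamma,h)$. Orient the loop.
On each of its components $C_v$, choose a coordinate $\zeta$ that is $\infty$ at the incoming
node and $0$ at the outgoing node.
The other special points $\zeta=\ee(\eta_s)$ define a labelling of $S_0$.
Let $m\in M\cap\bar A^\perp$, and let $k$ be the constant value of $\pair m{h(\cdot)}$ on the loop.
Then $t^{-k}\chi^m$ is a unit on $U_{h(E)}$ for each edge $E$ of the loop, so its pull back has a
well-defined nonzero value at each node of the cycle.
By \eqref{eq:type}, on $C_v$ it is a constant multiple of
$\prod_s(\zeta-\ee(\eta_s))^{\pair m{u_s}}$, where $s$ starts at $v$ and the exponents add up to zero.
The ratio of its values at $0$ and $\infty$ is therefore $\ee(\sum_s\eta_s\pair m{u_s})$.
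Multiplying these ratios around the loop gives $\pair m{R_0(\eta)}\in\Z$.
Since this holds for all $m\in M\cap\bar A^\perp$, we obtain (b).
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions in \eqref{eq:system} involve disjoint sets of unknowns, so they can be solved
separately.
For large $d$ the set $S_d$ contains no siblings, and we may take all its labels to be zero.
The series in \eqref{eq:z} are then polynomials, so convergence imposes no condition.
Hence Proposition \ref{prop:linear} and Lemmas \ref{lem:W} and \ref{lem:L} show that (1) and (2)
are equivalent.
Together they imply (3), because the central fiber of a smoothing is a pre-log curve.
Finally, (3) implies (2) by Lemma \ref{lem:L}.
\end{proof}

\subsection{An example}

\begin{example}
Let $N=\Z^2$, and take a loop with $b=2$ and $a_1=-a_2=(1,0)$. Fix integers $r\geq1$ and
$0\leq k\leq l$.
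At $v_1$ attach an edge of length $k$ with vector $(2,0)$, which splits into ends
$u_1=(1,r)$ and $u_2=(1,-r)$.
At $v_2$ attach an edge of length $l$ with vector $(-2,0)$, which splits into ends
$u_3=(-1,r)$ and $u_4=(-1,-r)$.
Length zero means that the ends start on the loop.

If $0<k<l$, the second coordinate of $R_k(\eta)$ is $r(\eta_{s_k(1)}-\eta_{s_k(2)})$.
It cannot vanish, so the curve is not smoothable.
If $0<k=l$, Step 4 gives a smoothing on $\C^*/t^{2\Z}$ with the marked points
\[
z_1=te^{t^k},\qquad z_2=te^{-t^k},\qquad z_3=t^2e^{-t^k},\qquad z_4=t^2e^{t^k}.
\]
If $0=k<l$, then $\bar B=\R^2$ and (W) is empty.
Condition (L) asks for an integer in the interval $(0,r)$, so the curve is smoothable exactly
when $r\geq2$.
\end{example}

\begin{thebibliography}{BHPV}

\bibitem[BPR]{BPR} M.~Baker, S.~Payne and J.~Rabinoff,
\emph{Nonarchimedean geometry, tropicalization, and metrics on curves},
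Algebr. Geom. \textbf{3} (2016), 63--105; arXiv:1104.0320.

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
\emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem[CK]{CK} A.~Cela and S.~Koyama,
\emph{Genus one correspondence between tropical and algebraic curves}, arXiv:2607.06426.

\bibitem[Ka]{Ka} E.~Katz,
\emph{Lifting tropical curves in space and linear systems on graphs},
Adv. Math. \textbf{230} (2012), 853--875.

\bibitem[Ko]{Ko} K.~Kodaira,
\emph{On compact analytic surfaces II}, Ann. of Math. \textbf{77} (1963), 563--626.

\bibitem[LNR]{LNR} M.~Lam, C.~K.~Ng and D.~Ranganathan,
\emph{Combinatorics of Hurwitz degenerations and tropical realizability}, arXiv:2410.20831.

\bibitem[M]{M} G.~Mikhalkin,
\emph{Enumerative tropical algebraic geometry in $\R^2$},
J. Amer. Math. Soc. \textbf{18} (2005), 313--377.

\bibitem[Ni1]{Ni1} T.~Nishinou,
\emph{Correspondence theorems for tropical curves I}, arXiv:0912.5090.

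\bibitem[Ni2]{Ni2} T.~Nishinou,
\emph{Graphs and obstruction theory for algebraic curves}, arXiv:1503.06435.

\bibitem[NS]{NS} T.~Nishinou and B.~Siebert,
\emph{Toric degenerations of toric varieties and tropical curves},
Duke Math. J. \textbf{135} (2006), 1--51.

\bibitem[RSW]{RSW} D.~Ranganathan, K.~Santos-Parker and J.~Wise,
\emph{Moduli of stable maps in genus one and logarithmic geometry, II},
Algebra Number Theory \textbf{13} (2019), 1765--1805.

\bibitem[S]{S} D.~Speyer,
\emph{Parameterizing tropical curves I: Curves of genus zero and one},
Algebra Number Theory \textbf{8} (2014), 963--998.

\end{thebibliography}

\end{document}
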